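\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\lmod}{\mathrm{LMod}}
\newcommand{\lcomod}{\mathrm{LComod}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\C}{\mathcal{C}}

\title{On nilpotence and comodules over Landweber exact algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short proof of Torii's theorem that Landweber
exact $\mathbb{S}$-algebras $A$ and $B$ with equal heights at all primes
have equivalent quasi-categories of comodules.
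We show that, in any stable homotopy theory, the comodules over
$A\otimes A$ are determined by the thick tensor ideal generated by $A$.
We also show that this ideal is determined by the heights when $A$ is
Landweber exact.
The description of the $E(n)$-local category by comodules is another
instance of the same statement.
\end{abstract}

\section{Introduction}

Complex cobordism connects stable homotopy theory with formal groups,
and under this connection a Landweber exact homology theory is largely
governed by its heights.
Hovey--Strickland~\cite{HS} proved that these heights determine the
abelian category of $A_*(A)$-comodules for a Landweber exact spectrum
$A$, and Naumann~\cite{Naumann} explained this fact by means of the stack
of formal groups.

Torii~\cite{Torii} lifted the result to spectra.
For an $\mathbb{S}$-algebra $A$, he studied the quasi-category
$\lcomod_{\Gamma(A)}(\Sp)$ of left comodules over the coalgebra
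$A\otimes A$, and he obtained the following theorem.

\begin{theorem}[cf.~Theorem~\ref{thm:main}]\label{intro:main}
Let $A$ and $B$ be Landweber exact $\mathbb{S}$-algebras such that
$\hgt_pA=\hgt_pB$ for every prime $p$, infinite heights being allowed.
Then $M\mapsto (B\otimes A)\square_{A\otimes A}M$ defines an equivalence
\[ \lcomod_{\Gamma(A)}(\Sp)\simeq\lcomod_{\Gamma(B)}(\Sp). \]
\end{theorem}

The proof in \cite{Torii} computes the homotopy groups of the cotensor
product by a Bousfield--Kan spectral sequence, uses the computation to
give the cotensor product a comodule structure, and reduces the
equivalence to the theorem of Hovey--Strickland.
In this paper we give a proof which needs no spectral sequence, no
derived cotensor product of graded comodules, and no equivalence of
abelian categories.
It consists of two independent steps.

First, we prove a formal statement about an arbitrary stable homotopy
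theory $\C$.
It comes from one application of the Barr--Beck theorem.

\begin{theorem}[cf.~Corollary~\ref{cor:ideal}]\label{intro:ideal}
If two algebra objects $A$ and $B$ of $\C$ generate the same thick tensor
ideal, then $\lcomod_{\Gamma(A)}(\C)\simeq\lcomod_{\Gamma(B)}(\C)$.
\end{theorem}

Next, we verify the hypothesis in the Landweber exact case.
For this we need two classical theorems of Landweber and the fact that a
composite of two phantom maps is null.

\begin{theorem}[cf.~Proposition~\ref{prop:nilpotent}]\label{intro:nil}
If $A$ and $B$ are Landweber exact ring spectra with
$\hgt_pA\le\hgt_pB$ for every prime $p$, then $A$ lies in the thick tensor
ideal generated by $B$.
\end{theorem}

With the Hopkins--Ravenel theorem, these two steps also give Torii's
equivalence between the $E(n)$-local category and the comodules for any
Landweber exact $\mathbb{S}_{(p)}$-algebra of height $n$
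(Theorem~\ref{thm:En}).

Several of the ideas come from earlier work.
Nilpotence with respect to a ring spectrum goes back to
Bousfield~\cite{Bousfield}.
Theorem~\ref{intro:ideal} for $A=\mathbf{1}$ is the descent theorem of
Mathew~\cite[\S3]{Mathew1}, in the associative form given in \cite{Torii}.
We adapt Mathew's thick ideal argument to the case where neither algebra
is the unit.
The use of phantom maps follows his proof that faithfully flat extensions
of countable rings are descendable (see \cite[\S3]{Mathew2}).
Comparing $A$ and $B$ through $B\otimes A$ is the spectral analogue of
\cite[Thm.~6.5]{HS}.
Lemma~\ref{lem:injective} is a form of the faithful flatness behind
\cite{HS,Naumann}, and Lemma~\ref{lem:limit} is a special case of a lemma
in \cite{Torii}.
We prove both directly.

The paper is arranged as follows.
In \S\ref{sec:notation} we set up notation.
In \S\ref{sec:comodules} we study comodules in a stable homotopy theory
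and prove Theorem~\ref{intro:ideal}.
In \S\ref{sec:spectra} we prove Theorems~\ref{intro:nil} and
\ref{intro:main} and treat the $E(n)$-local category.

\section{Notation}\label{sec:notation}

A stable homotopy theory $(\C,\otimes,\mathbf{1})$ is a presentable stable
symmetric monoidal quasi-category whose tensor product preserves colimits
in each variable.
The main example is the quasi-category $\Sp$ of spectra, with unit
$\mathbb{S}$.
Algebra objects are associative, and an $\mathbb{S}$-algebra is an algebra
object of $\Sp$.
A ring spectrum is a monoid in the homotopy category $\Ho(\Sp)$.

A thick tensor ideal of $\C$ is a full stable subcategory closed under
retracts and under tensoring with arbitrary objects.
An object is \emph{$B$-nilpotent} if it lies in the smallest thick tensor
ideal containing $B$.

We write $\Delta_+$ for the augmented simplex category and
$\Tot X^\bullet$ for the limit of a cosimplicial object.
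We call $X^\bullet$ split if it extends to a split coaugmented
cosimplicial object.
In that case every functor preserves its limit.

\section{Comodules and thick tensor ideals}\label{sec:comodules}

In this section we work in a stable homotopy theory $\C$.
We recall the quasi-category of comodules, give a condition under which
limits of comodules are computed in $\C$, and prove
Theorem~\ref{intro:ideal}.

\subsection{The comonad of an algebra object}

In this subsection we collect the general facts on comonads that we use.
They are the duals of results in \cite{HA}.
Let $F:\mathcal{D}\rightleftarrows\mathcal{M}:G$ be an adjunction with
counit $\varepsilon$.

\begin{enumerate}
\item[(B1)]
The functor $T=FG$ is a comonad which coacts on $F$ through the unit.
Thus $F$ lifts to a functor $\Phi$ from $\mathcal{D}$ to $T$-comodules.
If a comonad $S$ coacts on $F$ and the composite
$FG\to SFG\xrightarrow{S\varepsilon}S$ is an equivalence, then $S$ is
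equivalent to $T$ compatibly with the coactions on $F$
\cite[Prop.~4.7.3.3]{HA}.
\item[(B2)]
The lift $\Phi$ is an equivalence if $F$ is conservative and every
cosimplicial object with split image under $F$ has a limit which $F$
preserves \cite[Thm.~4.7.3.5]{HA}.
\item[(B3)]
The forgetful functor $U$ on $T$-comodules is conservative.
It has the right adjoint $K=\Phi G$, with counit $\varepsilon$.
For every comodule $M$, the natural cobar resolution
$M\to (KU)^{\bullet+1}M$ is a limit diagram, and its image under $U$ is
split \cite[\S4.2.4, Ex.~4.7.2.7]{HA}.
\end{enumerate}

For an algebra object $A$ of $\C$, we apply these facts to the adjunction
\[ F_A=A\otimes(-):\C\rightleftarrows\lmod_A(\C):G_A. \]
We write $\lcomod_{\Gamma(A)}(\C)$ for the comodules over $T_A=F_AG_A$,
and $\Phi_A$, $U_A$, $K_A$ for the associated functors.
Recall that $G_A$ is conservative and creates limits.

\begin{remark}
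In \cite{Torii} comodules are defined over a coalgebra structure on the
bimodule $A\otimes A$.
That definition gives the same quasi-category and the same functor
$\Phi_A$, as is observed there, and the check is immediate.
The coalgebra yields a comonad $S=(A\otimes A)\otimes_A(-)$ with the same
comodules.
It coacts on $F_A$ by the maps $A\otimes X\to A\otimes A\otimes X$ which
insert the unit in the middle.
The composite in (B1) inserts this unit and then lets it act on the
module, so it is the identity.
\end{remark}

For a comodule $M$, we write $C^\bullet(M)=C^\bullet(A,A\otimes A,M)$ for
the cobar construction.
It is the cosimplicial object of $\C$ with terms
$C^r(M)=G_AT_A^rU_AM=A^{\otimes r}\otimes M$.
The cobar resolution in (B3) is
\begin{equation}\label{eq:cobar}
 M\longrightarrow C^\bullet(A\otimes A,A\otimes A,M)=\Phi_AC^\bullet(M).
\end{equation}
In particular, $A\otimes C^\bullet(M)$ is split.
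For an object $B$ of $\C$, the cotensor product is by definition
\[ (B\otimes A)\square_{A\otimes A}M=\Tot\bigl(B\otimes C^\bullet(M)\bigr). \]

\subsection{Limits of cosimplicial comodules}

In this subsection we prove two lemmas which will verify the condition on
limits in (B2).

\begin{definition}
A cosimplicial object $X^\bullet$ of $\C$ is \emph{universally convergent}
if the map $Z\otimes\Tot X^\bullet\to\Tot(Z\otimes X^\bullet)$ is an
equivalence for all $Z\in\C$.
We apply the term to cosimplicial modules and comodules through their
underlying objects in $\C$.
\end{definition}

Split objects are universally convergent.
Universally convergent objects form a thick subcategory of
$\Fun(N(\Delta),\C)$, since both sides of the map are exact in
$X^\bullet$.
This subcategory is closed under $Y\otimes(-)$ for any $Y\in\C$: in
\[ Z\otimes Y\otimes\Tot X^\bullet\longrightarrow
   Z\otimes\Tot(Y\otimes X^\bullet)\longrightarrow
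   \Tot(Z\otimes Y\otimes X^\bullet) \]
the first map and the composite are equivalences, and hence so is the
second map.

\begin{lemma}\label{lem:universal}
Let $A$ be a $B$-nilpotent algebra object.
\begin{enumerate}
\item[\rm(1)] An $A$-module $M$ with $B\otimes M\simeq0$ is zero.
\item[\rm(2)] A cosimplicial $A$-module $M^\bullet$ with
$B\otimes M^\bullet$ split is universally convergent.
\end{enumerate}
\end{lemma}

\begin{proof}
For (2), consider the objects $Y$ such that $Y\otimes M^\bullet$ is
universally convergent.
They form a thick tensor ideal which contains $B$, and hence $A$.
The unit and the action exhibit $M^\bullet$ as a retract of
$A\otimes M^\bullet$ in $\Fun(N(\Delta),\C)$, and (2) follows.
For (1), argue in the same way with the objects $Y$ such that
$Y\otimes M\simeq 0$.
\end{proof}

\begin{lemma}\label{lem:limit}
A universally convergent cosimplicial object $M^\bullet$ of
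$\lcomod_{\Gamma(A)}(\C)$ has a limit, and $U_A$ preserves this limit.
\end{lemma}

\begin{proof}
Let $\mathcal{E}\subset\Fun(N(\Delta),\lmod_A(\C))$ be the full
subcategory of universally convergent objects.
Let $\mathcal{E}_+\subset\Fun(N(\Delta_+),\lmod_A(\C))$ be the full
subcategory of limit diagrams whose restrictions lie in $\mathcal{E}$.
Restriction $\mathcal{E}_+\to\mathcal{E}$ is an equivalence by the
uniqueness of limits \cite[Prop.~4.3.2.15]{HTT}.

The comonad $T_A$ acts on diagrams by postcomposition.
It preserves $\mathcal{E}$ and $\mathcal{E}_+$, because it is
$A\otimes(-)$ on underlying objects.
Restriction commutes with postcomposition, so it induces an equivalence
between $T_A$-comodules in $\mathcal{E}_+$ and in $\mathcal{E}$.
A comodule in a quasi-category of diagrams is the same thing as a diagram
of comodules.
Hence $M^\bullet$ extends to a coaugmented cosimplicial comodule
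$M_+^\bullet$ with $U_AM_+^\bullet\in\mathcal{E}_+$.

It remains to see that $M_+^\bullet$ is a limit diagram.
For every $r\ge0$, the diagram $T_A^rU_AM_+^\bullet$ lies in
$\mathcal{E}_+$.
Since $K_A$ is a right adjoint,
$(K_AU_A)^{r+1}M_+^\bullet=K_AT_A^rU_AM_+^\bullet$ is a limit diagram.
By (B3), $M_+^\bullet$ is the termwise limit over $[r]\in\Delta$ of these
diagrams, and limits commute with limits.
\end{proof}

\subsection{Change of algebras}

In this subsection we compare the comodules for two algebra objects $A$
and $B$ with those for the algebra object $B\otimes A$.

\begin{proposition}\label{prop:descent}
Let $A$ and $B$ be algebra objects of $\C$, and put $R=B\otimes A$.
If $A$ is $B$-nilpotent, then there is an equivalence
\[ E:\lcomod_{\Gamma(A)}(\C)\longrightarrow\lcomod_{\Gamma(R)}(\C) \]
such that $E\Phi_A\simeq\Phi_R$.
\end{proposition}

\begin{proof}
Let $f:A\to R$ be the canonical algebra map, and let $f_!$ and $f^*$ be
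extension and restriction of scalars.
We consider the functor
\[ V=f_!U_A:\lcomod_{\Gamma(A)}(\C)\longrightarrow\lmod_R(\C). \]
The underlying object of $VM$ is $B\otimes M$, and we have
$V\Phi_A=f_!F_A=F_R$.
The right adjoint of $V$ is $W=K_Af^*=\Phi_AG_R$.
By (B3), the counit of $(V,W)$ is the composite
$f_!F_AG_Af^*\to f_!f^*\to\mathrm{id}$, which is also the counit
$\varepsilon$ of $(F_R,G_R)$.

First, we identify the comonad $S=VW$.
It coacts on $V$ through the unit $\eta$ of $(V,W)$, and therefore it
coacts on $V\Phi_A=F_R$.
For this coaction the composite $F_RG_R\to SF_RG_R\to S$ of (B1) is
\[ VW\xrightarrow{\;V\eta W\;}VWVW\xrightarrow{\;VW\varepsilon\;}VW, \]
which is the identity by the triangle identity.
Thus $S\simeq T_R$ compatibly with the coactions on $F_R$.
So $V$ lifts to a functor $E$ with $E\Phi_A\simeq\Phi_R$.

Next, we verify the conditions of (B2) for $V$.
The functor $V$ is conservative: so is $U_A$, and for $f_!$ we apply
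Lemma~\ref{lem:universal}(1) to the cofiber of a map.
Let $M^\bullet$ be a cosimplicial comodule with $VM^\bullet$ split.
Then $B\otimes M^\bullet$ is split in $\C$, so $M^\bullet$ is universally
convergent by Lemma~\ref{lem:universal}(2).
By Lemma~\ref{lem:limit}, it has a limit which is computed in $\C$.
This limit is preserved by $B\otimes(-)$, by universal convergence, and
hence by $V$.
Therefore $E$ is an equivalence.
\end{proof}

\begin{corollary}\label{cor:ideal}
Suppose that the algebra objects $A$ and $B$ generate the same thick
tensor ideal of $\C$.
Then there is an equivalence
\[ F_{B,A}:\lcomod_{\Gamma(A)}(\C)\longrightarrow\lcomod_{\Gamma(B)}(\C) \]
such that $F_{B,A}\Phi_A\simeq\Phi_B$.
It is given by $F_{B,A}(M)\simeq\Tot\Phi_BC^\bullet(M)$, and the underlying
$B$-module of this limit is $(B\otimes A)\square_{A\otimes A}M$.
\end{corollary}

\begin{proof}
We apply Proposition~\ref{prop:descent} twice, using
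$A\otimes B\simeq B\otimes A$, and define $F_{B,A}$ as the composite
\[ \lcomod_{\Gamma(A)}(\C)\simeq\lcomod_{\Gamma(B\otimes A)}(\C)
   \simeq\lcomod_{\Gamma(B)}(\C). \]
An equivalence preserves the limit diagram (\ref{eq:cobar}), so
$F_{B,A}(M)\simeq\Tot\Phi_BC^\bullet(M)$ naturally in $M$.
Now $A\otimes B\otimes C^\bullet(M)$ is split and $B$ is $A$-nilpotent.
By Lemmas~\ref{lem:universal}(2) and \ref{lem:limit}, with the roles of
$A$ and $B$ exchanged, $U_B$ preserves this limit.
\end{proof}

The formula shows that $F_{B,A}$ is the functor of that name in
\cite{Torii}, including the comodule structure on its values.

\section{Comodules for Landweber exact algebras}\label{sec:spectra}

In this section we take $\C=\Sp$.
We show that an inequality of heights implies nilpotence, and we then
apply Corollary~\ref{cor:ideal}.

\subsection{Heights and Hurewicz maps}

In this subsection we prove the only statement of the paper that involves
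formal groups.

Let $I_{p,n}=(p,v_1,\ldots,v_{n-1})\subset MU_*$ be the usual ideals, with
$I_{p,0}=0$ and $I_{p,\infty}=\bigcup_nI_{p,n}$.
A ring spectrum $A$ with a ring spectrum map $MU\to A$ is
\emph{Landweber exact} if $A_*$ is graded commutative and
$p,v_1,v_2,\ldots$ is a regular sequence in $A_*$ for every prime $p$.
An $\mathbb{S}$-algebra is Landweber exact if its underlying ring spectrum
is.
The height $\hgt_pA$ is the supremum of the $n$ with
$A_*/I_{p,n}A_*\ne0$; we give the zero ring height $-1$.
For $0\le n\le\infty$ we have
\begin{equation}\label{eq:height}
 A_*/I_{p,n}A_*\neq0\iff n\le\hgt_pA.
\end{equation}
This includes $n=\infty$, since $1\in I_{p,\infty}A_*$ implies
$1\in I_{p,n}A_*$ for some finite $n$.

We use two theorems of Landweber.
\begin{enumerate}
\item[(L1)]
If $B$ is Landweber exact, then $B_*\otimes_{MU_*}(-)$ is exact on graded
$MU_*(MU)$-comodules, and $B_*\otimes_{MU_*}MU_*(Y)\cong B_*(Y)$ for every
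spectrum $Y$ \cite{Landweber2}.
(The passage from finitely presented comodules to all comodules is by
filtered colimits; see \cite[\S1.4]{Hovey}.)
\item[(L2)]
Every invariant prime ideal of $MU_*$ is $I_{p,n}$ for some prime $p$ and
some $0\le n\le\infty$ \cite{Landweber1}.
\end{enumerate}

For a graded $MU_*$-module $N$, we write
$\widetilde N=MU_*(MU)\otimes_{MU_*}N$ for the extended comodule.
Recall that $MU_*(MU)$ is a polynomial ring over $MU_*$ through either
unit.
If $Y$ is an $MU$-module in $\Ho(\Sp)$, then the natural map
$\widetilde{Y_*}\to MU_*(Y)$ is an isomorphism.
Indeed, this is the usual consequence of flatness when $Y=MU\otimes Z$,
and any $Y$ is the coequalizer of
$MU\otimes MU\otimes Y\rightrightarrows MU\otimes Y$, which splits in
$\Ho(\Sp)$.

\begin{lemma}\label{lem:injective}
Let $A$ and $B$ be Landweber exact ring spectra with
$\hgt_pA\le\hgt_pB$ for every prime $p$.
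Then the Hurewicz map $\pi_*(A\otimes X)\to\pi_*(B\otimes A\otimes X)$ is
injective for every spectrum $X$.
\end{lemma}

\begin{proof}
For a graded $A_*$-module $N$, put $Q(N)=B_*\otimes_{MU_*}\widetilde N$.
The functor $Q$ is exact by (L1).
By (L1) and the remark above, the Hurewicz map is the case $N=A_*(X)$ of
the natural map
\[ N\longrightarrow Q(N),\qquad x\longmapsto1\otimes1\otimes x. \]
Suppose that a homogeneous element $x\ne0$ lies in the kernel.
Since $Q$ is exact, $1\otimes1\otimes x$ is already zero in $Q(A_*x)$.
Choose a maximal homogeneous ideal $\mathfrak{m}$ containing the
annihilator of $x$, and put $k=A_*/\mathfrak{m}$.
Using the map $A_*x\to k$ which sends $x$ to $1$, we obtain
$1\otimes1\otimes1=0$ in $Q(k)$.

We consider the map
\[ \iota:MU_*\longrightarrow\widetilde k,\qquad
   a\longmapsto\eta_L(a)\otimes1. \]
It is a map of rings and of comodules.
Its target is a polynomial ring over the graded field $k$, and so has no
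zero divisors.
Hence $\ker\iota$ is an invariant prime ideal, and $\ker\iota=I_{p,n}$ for
some $p$ and $n$ by (L2).
The composite of $\iota$ with the counit $\widetilde k\to k$ is the
structure map $MU_*\to A_*\to k$.
Thus $I_{p,n}A_*\subset\mathfrak{m}$, and (\ref{eq:height}) gives
$B_*/I_{p,n}B_*\ne0$.

On the other hand, we may apply (L1) to the inclusion of comodules
$MU_*/I_{p,n}\to\widetilde k$.
We obtain an injection $B_*/I_{p,n}B_*\to Q(k)$ which sends $1$ to
$1\otimes1\otimes1=0$.
This is a contradiction.
\end{proof}

\subsection{Nilpotence and the main theorem}

In this subsection we deduce Theorems~\ref{intro:nil} and
\ref{intro:main}.

A map of spectra is \emph{phantom} if its composite with every map from a
finite spectrum is null.
By Spanier--Whitehead duality, $\varphi$ is phantom if and only if
$\pi_*(\varphi\otimes X)=0$ for all finite spectra $X$.
We use the theorem that the composite of any two phantom maps of spectra
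is null (Christensen--Strickland~\cite{CS}; see also Neeman~\cite{Neeman}).
It needs no hypothesis on the spectra involved.

\begin{proposition}\label{prop:nilpotent}
Let $A$ and $B$ be Landweber exact ring spectra with
$\hgt_pA\le\hgt_pB$ for every prime $p$.
Then $A$ is $B$-nilpotent.
\end{proposition}

\begin{proof}
Let $J$ be the fiber of the unit $\mathbb{S}\to B$, so that we have a
cofiber sequence
\[ J\otimes A\xrightarrow{\ \varphi\ }A\longrightarrow B\otimes A. \]
By Lemma~\ref{lem:injective}, $\pi_*(\varphi\otimes X)=0$ for every
spectrum $X$.
Hence both $\varphi$ and $J\otimes\varphi$ are phantom, and their composite
$J\otimes J\otimes A\to A$ is null.
So $A$ is a retract of the cofiber of this composite.
The cofiber is an extension of $B\otimes A$ by $J\otimes B\otimes A$, and
both of these are $B$-nilpotent.
\end{proof}

\begin{theorem}\label{thm:main}
Let $A$ and $B$ be Landweber exact $\mathbb{S}$-algebras with
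$\hgt_pA=\hgt_pB$ for every prime $p$.
Then $F_{B,A}=(B\otimes A)\square_{A\otimes A}(-)$ is an equivalence
\[ \lcomod_{\Gamma(A)}(\Sp)\simeq\lcomod_{\Gamma(B)}(\Sp), \]
and $F_{B,A}(A\otimes X)\simeq B\otimes X$ naturally in the spectrum $X$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:nilpotent}, $A$ and $B$ generate the same thick
tensor ideal.
Hence Corollary~\ref{cor:ideal} applies.
\end{proof}

\subsection{$E(n)$-local spectra}

In this subsection we fix a prime $p$ and an integer $n\ge0$, and we apply
Corollary~\ref{cor:ideal} to the $E(n)$-local sphere $L_n\mathbb{S}$.
We write $L_n\Sp$ for the quasi-category of spectra that are local with
respect to the Johnson--Wilson spectrum $E(n)$.
The Hopkins--Ravenel theorem says that $L_n\mathbb{S}$ is $E(n)$-nilpotent
and that $L_n\simeq L_n\mathbb{S}\otimes(-)$
(see \cite[Ch.~8]{Ravenel} and \cite[Thm.~5.3]{HoveySadofsky}).

\begin{theorem}\label{thm:En}
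Let $A$ be a Landweber exact $\mathbb{S}_{(p)}$-algebra with $\hgt_pA=n$.
Then
\[ A\otimes(-):L_n\Sp\longrightarrow\lcomod_{\Gamma(A)}(\Sp) \]
is an equivalence, with inverse $M\mapsto A\square_{A\otimes A}M$.
\end{theorem}

\begin{proof}
Both $A$ and $E(n)$ have height $n$ at $p$ and height $0$ at the other
primes.
By Proposition~\ref{prop:nilpotent}, they generate the same thick tensor
ideal.
This ideal is also generated by $L_n\mathbb{S}$, since $L_n\mathbb{S}$ is
$E(n)$-nilpotent and $E(n)\simeq L_n\mathbb{S}\otimes E(n)$.
Hence Corollary~\ref{cor:ideal} identifies $\Phi_A$ with
$\Phi_{L_n\mathbb{S}}$.

As $L_n$ is smashing, the forgetful functor on $L_n\mathbb{S}$-modules is
fully faithful with image $L_n\Sp$.
So its comonad is the identity, and $\Phi_{L_n\mathbb{S}}$ is the
localization $\Sp\to L_n\Sp$.
This proves that $\Phi_A$ restricts to an equivalence on $L_n\Sp$.
Finally, $C^\bullet(M)$ consists of $E(n)$-local spectra, so by
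(\ref{eq:cobar}) the inverse equivalence sends $M$ to
$\Tot C^\bullet(M)=A\square_{A\otimes A}M$.
\end{proof}

\begin{remark}
Torii's model of the $K(n)$-local category in \cite{Torii} is deduced from
the case $A=\mathbf{1}$, $B=E_n$ of Proposition~\ref{prop:descent} in
$K(n)$-local spectra, together with his comparison with discrete
equivariant spectra in \cite{Torii1}.
That deduction does not involve Theorem~\ref{thm:main}, and we have no
simplification of it to offer.
\end{remark}

\end{document}
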